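# A short proof of the Blumenthal–Yang theorem on randomly perturbed multimodal circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumenthal and Yang studied the circle map $f=L\psi+a$ with additive noise of size $\epsilon$. They proved that it has a unique stationary measure, and bounded its Lyapunov exponent from below, when $L$ is large, the critical orbits stay away from the critical set for $k$ steps, and $\epsilon\ge L^{-(2k+1)(1-\beta)}$. We deduce both results from one estimate on the variation of the stationary density. The proof uses no itineraries, distortion estimates for iterates, or stopping times. It also allows smaller noise and shows that the exponent is $\log L+O(1)$, uniformly in $k$.

## 1. Introduction

### The model

Let $S^1=\mathbb R/\mathbb Z$. Let $\psi:S^1\to\mathbb R$ be a $C^2$ function whose critical set $\mathcal C=\{\psi'=0\}$ is finite, with $\psi''\ne0$ on $\mathcal C$. Write $d(x)=\operatorname{dist}(x,\mathcal C)$. For $L>0$ and $a\in[0,1)$ put
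$$f=L\psi+a \pmod 1 .$$
Let $\omega_0,\omega_1,\dots$ be independent and uniform on $[-\epsilon,\epsilon]$. The random composition $f^n_{\underline\omega}(x)=X_n$ is defined by the Markov chain
$$X_0=x,\qquad X_{n+1}=f(X_n+\omega_n).$$
The finite-time condition of [BY] is
$$(\mathrm{H3})_{c,k}:\qquad d(f^l(\hat x))\ge c\quad\text{for all }\hat x\in\mathcal C\text{ and }1\le l\le k .$$
It is vacuous for $k=0$. All stationary measures below are probability measures.

### Previous results

Lian and Stenlund [LS] treated the closely related maps $x+L\psi(x)+a$ when $\epsilon$ exceeds a constant multiple of $1/L$. They proved that the stationary measure is unique. For the Lyapunov exponent $\lambda$, they proved $\lambda\ge(\beta-o(1))\log L$ for all $a$ when $\epsilon\ge L^{\beta-1}$, and $\lambda\ge(\frac12-o(1))\log L$ for a set of parameters $a$ whose measure tends to one.

For smaller noise, the best known result is the following. It combines the two main theorems of [BY].

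**Theorem (Blumenthal–Yang).** *Let $\beta,c\in(0,1)$, and let $L$ be sufficiently large in terms of $\psi,\beta,c$. Suppose that $(\mathrm{H3})_{c,k}$ holds for some $k\in\mathbb N$, and that $\epsilon\ge L^{-(2k+1)(1-\beta)+\alpha}$ for some $\alpha\ge0$. Then:*

*(i) The chain $(X_n)$ has a unique (hence ergodic) stationary measure, and its support is $S^1$.*

*(ii) There is a constant $\lambda$ such that, for every $x\in S^1$, almost surely $\frac1n\log|(f^n_{\underline\omega})'(x)|\to\lambda$.*

*(iii) $\lambda\ge\min\{\frac{\alpha}{k+1},\frac1{10}\}\log L$.*

The power $2k+1$ is essentially sharp, since a sink of period $k+1$ can survive noise of order $L^{-(2k+1)}$ [BY, §3.1].

To my knowledge, the original proof [BY, §§2–6] is the only one available. It proves (i) with a random process of growing intervals. For (iii) it builds itinerary partitions, proves distortion estimates along them, and constructs a filtration that selects, at a sequence of stopping times, which noise variable to average.

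### What is new

The main contribution of this paper is a short, elementary proof of the whole theorem. The proof gives the following stronger statement at no extra cost.

**Theorem 1.** *For every $c\in(0,1)$ there is $K=K(\psi,c)\ge1$ with the following property. Suppose that $(\mathrm{H3})_{c,k}$ holds for some $k\ge0$, and that*
$$L\ge K,\qquad \epsilon\ge (K/L)^{2k+1}.$$
*Then (i) and (ii) hold, and*
$$\left|\lambda-\int_{S^1}\log|f'|\,dx\right|\ \le\ \theta:=\sqrt{\frac KL}+\sqrt{\frac{(K/L)^{2k+1}}{\epsilon}}\ \le\ 2. \tag{1}$$

**Theorem 1 implies the Blumenthal–Yang theorem.** Take $L\ge K^{1/\beta}$. Then $L\ge K$ and $(K/L)^{2k+1}\le L^{-(2k+1)(1-\beta)}\le\epsilon$, so Theorem 1 applies. By (1),
$$\lambda\ge\log L+\int\log|\psi'|\,dx-2\ge\tfrac1{10}\log L$$
once $L$ is large in terms of $\psi$. This gives (iii). Neither condition on $L$ involves $k$, $a$, $\alpha$ or $\epsilon$. ∎

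Under the hypotheses of [BY] we also have $\theta\le2\sqrt K\,L^{-\beta/2}$. Thus $\lambda=\int\log|f'|\,dx+o(1)$ as $L\to\infty$, uniformly in $k$. This includes the case $\alpha=0$, where (iii) gives only $\lambda\ge0$.

### The idea and its sources

A critical point creates a spike in a density, and the noise caps the variation of that spike at about $(L\epsilon)^{-1/2}$. Each later step away from $\mathcal C$ divides the variation by about $L$. After $k$ steps it is about $L^{-k}(L\epsilon)^{-1/2}$, which explains the threshold $L^{-(2k+1)}$.

We therefore subtract from the stationary density the mass that is still following a critical orbit. The remainder has variation much smaller than its own size, so it is almost constant. Uniqueness, full support and the value of $\lambda$ all follow.

The ingredients have the following origins.

- Bound periods are due to Benedicks and Carleson [BC]. Lemma 3 is a version of the elementary shadowing lemma in [BY, §2.2], and we prove it in full.
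- Contraction of variation goes back to Lasota and Yorke [LY]. Smoothing by noise is standard; see, for example, [GMN].
- Our subtraction is a finite version of the towers of Young [Y] and Baladi and Viana [BV].
- Estimating $\lambda$ through the stationary density is the approach of [LS].

The closest work in method is Tenaglia's [T], on a different model: a uniformly expanding map modified on one small interval. He also splits the stationary density into a fixed point of an induced operator and a term vanishing on that interval. He then uses perturbation theory to compare the first part with a quasi-stationary density. We need no spectral or perturbation theory.

## 2. Conventions and standard facts

Assume the hypotheses of Theorem 1 from now on. Replacing $(\psi,L)$ by $(\psi/M,ML)$ with $M\ge1$ leaves $f$ unchanged, preserves the hypotheses and does not increase $\theta$. So we may assume
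$$|\psi'|\le\tfrac12,\qquad|\psi''|\le\tfrac12 .$$
Since the critical points are nondegenerate, there is $b>0$ with $|\psi'(x)|\ge b\,d(x)$ for all $x$. In particular $\log|\psi'|\in L^1$. Put
$$N=\#\mathcal C,\qquad \delta=c/2,\qquad U=\{d<\delta\}.$$

The notation $P\lesssim Q$ means $P\le CQ$ with $C$ depending **only on $\psi$ and $c$**. In particular, $C$ does not depend on $K,L,a,k$ or $\epsilon$. We will require $K$ to be large finitely many times, each time in terms of $\psi$ and $c$ only.

**Variation.** Functions are real-valued and identified when equal almost everywhere. For $g\in L^1(S^1)$ let
$$V(g)=\sup\Big\{\int g\,\varphi'\,dx:\ \varphi\in C^1(S^1),\ |\varphi|\le1\Big\},\qquad \|g\|=\|g\|_\infty+V(g).$$
Then $V(g)$ is the usual total variation around the circle, minimized over representatives of $g$ [AFP, §3.2]. We write $g\in BV$ if it is finite. We use the elementary inequalities
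$$\operatorname{ess\,sup}g-\operatorname{ess\,inf}g\le V(g),\qquad \|gu\|\le\|g\|\,\|u\| .$$
In particular, $\|1_Eg\|\lesssim\|g\|$ when $E$ is a union of at most $2N$ arcs.

**Markov chains.** We use two textbook facts [DMPS].

- (M1) A Markov chain on a compact metric space whose transition operator preserves continuous functions has a stationary measure.
- (M2) If a Markov chain has exactly one stationary measure $\nu$, then $\nu$ is ergodic. Hence, for $\varphi\in L^1(\nu)$ and $\nu$-almost every starting point, the time averages of $\varphi$ converge almost surely to $\int\varphi\,d\nu$.

**The transfer operator.** The points $Y_n=X_n+\omega_n$ form the Markov chain
$$Y_{n+1}=f(Y_n)+\omega_{n+1}.$$
Let $\kappa$ be the density of $\omega_0 \bmod 1$. Densities of this chain evolve under
$$Tg(y)=\int\kappa(y-f(x))\,g(x)\,dx .$$
The operator $T$ is positive and satisfies $\|Tg\|_1\le\|g\|_1$. If $g$ vanishes outside a set $E$, then $Tg$ vanishes outside $f(E)+[-\epsilon,\epsilon]$.

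## 3. Two lemmas

**Lemma 2 (one step).** *There is $D=D(\psi,c)\ge1$ such that the following hold.*

*(a) $V(Tg)\le\|g\|_1/\epsilon$ for every $g\in L^1$.*

*(b) $V(Tg)\lesssim\|g\|/(Lr)$ if $r>0$ and $g\in BV$ vanishes on $\{d<r\}$.*

*(c) $V(Tg)\le (D/L)\,V(g)$ if $g\in BV$ vanishes on $U$.*

*(d) $V(Tg)\lesssim(L\epsilon)^{-1/2}\|g\|$ for every $g\in BV$.*

*Proof.* Let $\varphi\in C^1(S^1)$ with $|\varphi|\le1$, and put $\Phi(x)=\frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}\varphi(x+t)\,dt$. Then $|\Phi|\le1$ and
$$\int (Tg)\,\varphi'\,dx=\int g\cdot(\Phi'\circ f)\,dx. \tag{2}$$

(a) This follows from (2), since $|\Phi'(x)|=|\varphi(x+\epsilon)-\varphi(x-\epsilon)|/(2\epsilon)\le1/\epsilon$.

(b) Let $u=1/f'$ on $\{d\ge r\}$ and $u=0$ elsewhere. The right side of (2) equals $\int gu\,(\Phi\circ f)'\,dx$. This is at most $V(gu)\le\|g\|\,\|u\|$, because $\Phi\circ f$ is an admissible test function. Now $|u|\le1/(bLr)$, the function $u$ has at most $2N$ jumps, and
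$$\int_{\{d\ge r\}}\frac{|f''|}{|f'|^2}\,dx\le\frac{N}{b^2L}\int_r^\infty\frac{dt}{t^2}=\frac{N}{b^2Lr}.$$
Hence $\|u\|\lesssim1/(Lr)$.

(c) Since $g$ vanishes on $U$, we have $\|g\|\le2V(g)$. Apply (b) with $r=\delta$.

(d) Apply (a) to $1_{\{d<r\}}g$ and (b) to $1_{\{d\ge r\}}g$. This gives
$$V(Tg)\lesssim\Big(\frac r\epsilon+\frac1{Lr}\Big)\|g\| .$$
Take $r=\sqrt{\epsilon/L}$. ∎

Let $m$ be the largest $j\in\{1,\dots,k\}$ with $2\epsilon\le\delta L^{1-j}$, and let $m=0$ if there is none. Thus
$$2\epsilon\le\delta L^{1-j}\ \text{ for }1\le j\le m,\qquad\quad 2\epsilon>\delta L^{-m}\ \text{ if }m<k. \tag{3}$$
Define nested sets
$$B_0=S^1,\qquad B_j=\{d<\delta L^{-j/2}\}\subset U\quad(1\le j\le m),\qquad B_{m+1}=\emptyset .$$

**Lemma 3 (bound period).** *If $1\le j\le m$ and $g\in L^1$ vanishes outside $B_j$, then $Tg,\dots,T^jg$ vanish on $U$.*

*Proof.* Let $y_0\in B_j$ and $y_{i+1}=f(y_i)+t_i$, where $|t_i|\le\epsilon$. It suffices to show that $y_1,\dots,y_j\notin U$.

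Let $\hat x$ be a critical point nearest to $y_0$, and put $e_i=\operatorname{dist}(y_i,f^i(\hat x))$. Taylor's formula and (3) give
$$e_1\le\tfrac L4e_0^2+\epsilon\le\delta L^{1-j}.$$
Also $e_{i+1}\le\frac L2e_i+\epsilon\le\frac L2e_i+\frac12\delta L^{1-j}$. By induction, $e_i\le\delta L^{i-j}\le\delta$ for $1\le i\le j$. Then $(\mathrm{H3})_{c,k}$ gives $d(y_i)\ge c-\delta=\delta$. ∎

## 4. The main estimate

Put
$$\eta=L^{-1/2}+(D/L)^k(L\epsilon)^{-1/2}.$$
Take $K\ge4D^2$. Then
$$D/\sqrt L\le\tfrac12,\qquad \eta\le\theta/\sqrt K\le2/\sqrt K. \tag{4}$$

**Proposition 4.** *Let $K$ be sufficiently large. Let $\rho\in L^1$, not necessarily nonnegative, satisfy $T\rho=\rho$. Put*
$$s=\int\rho\,dx,\qquad R=\sum_{j=1}^mT^j(1_{B_j}\rho),\qquad h=\rho-R .$$
*Then $R$ vanishes on $U$, and*
$$\|h-s\|+\|R\|_1\lesssim\eta\,|s|. \tag{5}$$

*Proof.* Both $\rho=T\rho$ and $R$ lie in $BV$ by Lemma 2(a), so $\|h\|<\infty$.

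*Step 1: an equation for $h$.* By Lemma 3, $R$ vanishes on $U$. So $h=\rho$ on each of $B_1,\dots,B_m$, and therefore
$$R=\sum_{j=1}^mT^j(1_{B_j}h),\qquad \rho=\sum_{j=0}^mT^j(1_{B_j}h). \tag{6}$$
Substituting these expressions into $h=T\rho-R$ gives
$$h=\sum_{j=0}^mT^{j+1}h_j,\qquad\text{where } h_j=1_{B_j\setminus B_{j+1}}\,h. \tag{7}$$

*Step 2: the variation of $h$.* We have $\|h_j\|\lesssim\|h\|$. By Lemma 3, we may apply Lemma 2(c) to each of $Th_j,\dots,T^jh_j$. Thus
$$V(T^{j+1}h_j)\le(D/L)^j\,V(Th_j)\qquad(0\le j\le m).$$
There are three cases for the last factor.

- If $j<m$, then $h_j$ vanishes on $\{d<\delta L^{-(j+1)/2}\}$. Lemma 2(b) gives $V(Th_j)\lesssim L^{(j-1)/2}\|h\|$.
- If $j=m<k$, then Lemma 2(d) and (3) give the same bound.
- If $j=m=k$, then Lemma 2(d) gives $V(Th_j)\lesssim(L\epsilon)^{-1/2}\|h\|$.

Summing in (7) and using (4),
$$V(h)\lesssim\Big(L^{-1/2}\sum_{j\ge0}\big(D/\sqrt L\big)^j+(D/L)^k(L\epsilon)^{-1/2}\Big)\|h\|\le2\eta\,\|h\| .$$

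*Step 3: conclusion.* By (6),
$$\|R\|_1\le\sum_{j=1}^m2N\delta L^{-j/2}\,\|h\|_\infty\lesssim\eta\,\|h\| .$$
The mean of $h-s$ is $-\int R\,dx$, so $\|h-s\|_\infty\le V(h)+\|R\|_1$. Hence
$$\|h-s\|+\|R\|_1\le2V(h)+2\|R\|_1\lesssim\eta\,\|h\|\le\eta\,|s|+\eta\,\|h-s\| .$$
The last term is finite. By (4), it can be absorbed into the left side when $K$ is large. This proves (5). ∎

## 5. Proof of Theorem 1

**Existence and uniqueness.** The operator $T$ fixes at most one probability density. Indeed, the difference of two such densities is a fixed point with $s=0$, and then (5) forces $h=R=0$.

By (M1), the chain $(X_n)$ has a stationary measure $\mu$. If $X_0$ has law $\mu$, then every $Y_n$ has density $\rho=\kappa*\mu$, so $T\rho=\rho$. Since $X_1=f(Y_0)$, we have $\mu=f_*(\rho\,dx)$. As $\rho$ is unique, so is $\mu$.

**Full support.** Apply Proposition 4 to this density $\rho$. Here $s=1$, and $R\ge0$ because $T$ is positive. So
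$$\rho=h+R,\qquad R\ge0,\qquad R|_U=0,\qquad \|h-1\|_\infty+\|R\|_1\lesssim\eta. \tag{8}$$
For large $K$ it follows that $\rho\ge h\ge\frac12$ almost everywhere. For large $K$ we also have $L(\max\psi-\min\psi)\ge1$, so $f$ is onto. Every nonempty open set $J$ therefore has a nonempty open preimage, and $\mu(J)=\int_{f^{-1}J}\rho\,dx>0$. This proves (i).

**Existence of the exponent.** By the chain rule,
$$\frac1n\log|(f^n_{\underline\omega})'(x)|=\frac1n\sum_{i=0}^{n-1}\log|f'(Y_i)| . \tag{9}$$
The transition probabilities of $(Y_n)$ have densities, so each of its stationary measures has a density fixed by $T$. Hence $\rho\,dx$ is its only stationary measure. Moreover, $\log|f'|\in L^1(\rho\,dx)$, since $\rho\in BV$ is bounded.

By (M2), for $\rho\,dx$-almost every value of $Y_0$, the averages (9) converge almost surely to
$$\lambda=\int\rho\,\log|f'|\,dx .$$
Since $\rho\ge\frac12$, this holds for Lebesgue-almost every value of $Y_0$. For every fixed $x$, the variable $Y_0=x+\omega_0$ has a density and is independent of $\omega_1,\omega_2,\dots$. This proves (ii).

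**Value of the exponent.** We have $\log|f'|=\log L+\log|\psi'|$ and $\int(\rho-1)\,dx=0$. Thus
$$\lambda-\int\log|f'|\,dx=\int(h-1)\log|\psi'|\,dx+\int_{S^1\setminus U}R\,\log|\psi'|\,dx .$$
The function $\log|\psi'|$ is integrable on $S^1$, and it is bounded outside $U$, where $b\delta\le|\psi'|\le\frac12$. By (8) and (4),
$$\Big|\lambda-\int\log|f'|\,dx\Big|\lesssim\|h-1\|_\infty+\|R\|_1\lesssim\eta\le\theta/\sqrt K .$$
For large $K$ this gives (1). ∎
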